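\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\DV}{\Delta_V}
\newcommand{\DC}{\Delta_C}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\reff}{r_{\mathrm{eff}}}
\newcommand{\rpack}{r_{\mathrm{pack}}}
\newcommand{\rcov}{r_{\mathrm{cov}}}
\newcommand{\eps}{\epsilon}

\title{Sharp Thresholds and Covering Goodness\\ for LDA Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
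We consider low density Construction-A (LDA) lattices of dimension $n$ and rate $R$, obtained from $(\DV,\DC)$-regular LDPC codes over $\Fp$. For all constant degrees $3\le\DV<\DC$ and almost all Tanner graphs, we give necessary and sufficient conditions on $p$ for goodness for mean squared error (MSE) quantization, channel coding, packing, packing of the dual, and secrecy. For example, the lattices are good for quantization if and only if $p\to\infty$, and good for packing if and only if $\liminf p^{2R}/n\ge 1/(2\pi e)$. The best earlier result on simultaneous goodness required $p>n^3$ and sufficiently large degrees. We also show that adding $o(n)$ nodes of bounded degree to the Tanner graph makes the lattices good for covering, while preserving the other properties. For the unmodified ensemble, the ratio of the covering radius to the effective radius is at most $1+O(\DC^{-1/4}\sqrt{\log\DC})$.
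\end{abstract}

\section{Introduction}

Lattice coding schemes for Gaussian channels rest on a few asymptotic properties of the underlying lattices. Goodness for channel coding and for MSE quantization yields the capacity of the additive white Gaussian noise (AWGN) channel~\cite{EZ,OE}. A small flatness factor yields secrecy over the wiretap channel~\cite{LLBS}, and packing goodness of the dual yields perfect secrecy in bidirectional relaying~\cite{VKT}. Construction-A lattices from uniformly random linear codes are simultaneously good for packing, covering, quantization and coding~\cite{ELZ}, but no efficient decoder is known for them.

LDA lattices~\cite{dPBZB} use a code with a sparse parity check matrix, so that belief propagation can be applied. Di Pietro, Z\'emor and Boutros~\cite{thesis,dPZB} proved that they achieve the capacity of the AWGN channel under closest lattice-point decoding, with constant degrees and $p=n^\lambda$. They also bounded the minimum Euclidean distance from below. Vatedka and Kashyap~\cite{VK} proved that LDA lattices are simultaneously good for channel coding, packing and MSE quantization, and that their duals are good for packing. Their theorem requires sufficiently large degrees, and its conditions imply
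\[
\lambda>\max\{1/R,\;2/(1-R)\}\ge3 .
\]
They asked whether smaller fields suffice, and whether LDA lattices are good for covering and for secrecy. Among other structured families, polar lattices have since been shown to be good for quantization and AWGN coding~\cite{LLLB,LYLLB}. We know of no proof of covering goodness for a family with bounded-degree parity checks.

In this paper, we find the exact condition on $p$ for each of the four properties in~\cite{VK}, and for secrecy, whenever $3\le\DV<\DC$. We then construct LDA lattices of bounded degree that have all these properties and are also good for covering. Their Tanner graphs are regular except at $o(n)$ nodes. For exactly regular graphs we obtain a covering ratio that tends to $1$ as the check degree grows. Whether it tends to $1$ for fixed degrees is not settled here.

As in~\cite{thesis,dPZB,VK}, we sort vectors by their supports and use the expansion of the Tanner graph. We do this for Gaussian sums, in the manner of Banaszczyk~\cite{Ban}. For quantization we only need to show that balls of the effective radius cover an $e^{-o(n)}$ fraction of space, since a concentration inequality on the torus does the rest. That inequality uses the dual theta function at many scales, in the spirit of the covering radius bounds in~\cite{DR}. For covering we follow the idea of Rogers~\cite{Rogers} of removing the uncovered set by random translations (see also~\cite{ELZ,ORW}). The usual translations would destroy sparsity. We show that a bounded number of translations, supplied by small auxiliary LDA lattices, is enough.

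Section~\ref{sec:defs} fixes the terminology. The ensemble and the main results, Theorems~\ref{thm:main} and~\ref{thm:cover}, are in Section~\ref{sec:ensemble}, and Section~\ref{sec:prelim} contains two basic estimates. Sections~\ref{sec:coding}--\ref{sec:cover} treat channel coding, packing, quantization, duals and secrecy, and covering, in that order. Section~\ref{sec:remarks} lists what remains open. The longer computations are in the appendices.

\section{Notation and Basic Definitions}\label{sec:defs}

\subsection{Notation}
Logarithms are natural, $\cB$ is the closed Euclidean unit ball, and $\equiv$ is congruence modulo the prime $p$. For an integer vector $x$, $\Supp x$ is the set of coordinates that are nonzero \emph{modulo $p$}. In a graph, $N(S)$ is the set of neighbours of $S$. A set of nodes on one side of a bipartite graph is \emph{connected} if it is connected under the relation of having a common neighbour. If the degrees are bounded, there are at most $nC^t$ connected sets of size $t$.

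The positive constants $c,C$ may depend on the degrees and on other fixed parameters, but not on $n$ or $p$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. We often use that $\E X\le e^{o(n)}$ implies $X\le e^{o(n)}$ w.h.p.\ when $X\ge0$.

\subsection{Basic Definitions}
Let $\Gamma\subset\R^n$ be a lattice, $\Gamma^*$ its dual, and $\mu$ the uniform probability measure on $\R^n/\Gamma$. The packing radius $\rpack$ is half the minimum norm of a nonzero lattice vector. The covering radius is $\rcov=\max_x d(x,\Gamma)$. The effective radius $\reff$ is the radius of a ball of volume $\vol(\Gamma)$, so that $\reff=(1+o(1))\vol(\Gamma)^{1/n}\sqrt{n/(2\pi e)}$. The normalized second moment is
\[
G(\Gamma)=\frac{1}{n\vol(\Gamma)^{2/n}}\int d(x,\Gamma)^2\,d\mu(x)\ \ge\ \frac1{2\pi e}.
\]

Put $\Theta_\Gamma(s)=\sum_{y\in\Gamma^*}e^{-\pi s^2\|y\|^2}$. By Poisson summation~\cite{Ban}, for all $z\in\R^n$,
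\begin{equation}\label{eq:poisson}
\sum_{v\in\Gamma}e^{-\pi\|v-z\|^2/s^2}\le\sum_{v\in\Gamma}e^{-\pi\|v\|^2/s^2}=\frac{s^n\,\Theta_\Gamma(s)}{\vol(\Gamma)} .
\end{equation}
Let $Z_s$ be a Gaussian vector with density $s^{-n}e^{-\pi\|x\|^2/s^2}$. By \eqref{eq:poisson}, the law of $z+Z_s$ modulo $\Gamma$ has density at most $\Theta_\Gamma(s)$ with respect to $\mu$. The quantity $\Theta_\Gamma(s)-1$ is the \emph{flatness factor} of~\cite{LLBS} at variance $s^2/(2\pi)$. We write $\vartheta=\Theta_\Z$. Then $\vartheta(1/t)=t\vartheta(t)$, and for $t\ge1$ we have $\vartheta(t)<1.1$ and $\vartheta(t)\le1+3e^{-\pi t^2}$.

A sequence of noise vectors $z$ with $\E\|z\|^2=n\sigma^2$ is \emph{semi norm-ergodic}~\cite{OE} if, for every $\eps>0$, $\|z\|^2\le(1+\eps)n\sigma^2$ w.h.p. Consider a sequence of random lattices $\Lambda$ with design volume $L^n$. We call it
\begin{itemize}
\item \emph{good for packing}, \emph{for covering}, or \emph{for MSE quantization} if, for every $\eps>0$, we have w.h.p.\ $\rpack/\reff\ge\frac12-\eps$, $\rcov/\reff\le1+\eps$, or $G\le\frac1{2\pi e}+\eps$, respectively;
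\item \emph{good for coding in semi norm-ergodic noise} if, for every $\eps>0$ and every such noise that is independent of $\Lambda$ and has $2\pi e\sigma^2\le(1-\eps)L^2$, the lattice point closest to $z$ is w.h.p.\ $0$;
\item \emph{good for AWGN coding} if the same holds for white Gaussian noise;
\item \emph{good for secrecy} if, for every $\xi>1$, there is $c>0$ such that w.h.p.\ $\Theta_\Lambda(\xi L)-1\le e^{-cn}$.
\end{itemize}

\section{The Ensemble of LDA Lattices}\label{sec:ensemble}

Fix integers $3\le\DV<\DC$ and let $R=1-\DV/\DC$. Let $n$ run through the multiples of $\DC$, and put $m=n(1-R)$. Let $\cG$ be a simple bipartite graph with $n$ variable nodes of degree $\DV$ and $m$ check nodes of degree $\DC$. The letter $S$ denotes a set of variable nodes, and $T$ a set of check nodes.

\begin{definition}
A sequence of such graphs is \emph{good} if there is $\delta\in(0,1)$ such that the following hold for all large $n$.
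\begin{enumerate}
\item[(G1)] $|N(S)|\ge(\DV-\frac{21}{20})|S|$ if $|S|\le\delta n$, and $|N(T)|\ge(\DC-\frac{21}{20})|T|$ if $|T|\le\delta n$.
\item[(G2)] For all $S$ and $T$,
\[
|N(S)|-(1-R)|S|\ge\frac{(1-R)|S|(n-|S|)}{6n},\qquad
(1-R)|N(T)|-|T|\ge\frac{|T|(m-|T|)}{6m}.
\]
\item[(G3)] There are at most $\sqrt n$ cycles of length four.
\end{enumerate}
\end{definition}

These conditions differ from those in~\cite{VK}. They hold for almost all graphs, with no further restriction on the degrees, as we show in Appendix~A.

\begin{lemma}\label{lem:graphs}
There is $\delta=\delta(\DV,\DC)>0$ such that a uniformly random simple $(\DV,\DC)$-regular bipartite graph satisfies (G1)--(G3) w.h.p.
\end{lemma}

\subsection{The $(\cG,p)$ LDA Ensemble}
Let $p=p(n)$ be any sequence of primes. As in~\cite{thesis,VK}, the $m\times n$ matrix $H$ has independent uniform elements of $\Fp$ at the edges of $\cG$ and zeros elsewhere, and
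\[
\Lambda=\{x\in\Z^n:Hx\equiv0\}.
\]
The same definition applies to irregular Tanner graphs. We have $p\Z^n\subset\Lambda\subset\Z^n$ and $\vol(\Lambda)=p^{\rank H}\le L^n$, where
\[
L:=p^{1-R},\qquad r:=L\sqrt{\frac n{2\pi e}},\qquad r^*:=\frac1L\sqrt{\frac n{2\pi e}},\qquad Q:=\frac{n^{1+\DC/2}}{p^{\DV-1}} .
\]
We take $L^n$ as the design volume. Thus $r$ and $r^*$ are the nominal effective radii of $\Lambda$ and $\Lambda^*$. The quantity $Q$ will measure the number of rows of $H$ that produce a short dual vector.

\begin{theorem}\label{thm:main}
Let $3\le\DV<\DC$, let $\cG$ be good, and draw $\Lambda$ from the $(\cG,p)$ LDA ensemble.
\begin{enumerate}
\item[(a)] $\Lambda$ is good for MSE quantization if and only if $p\to\infty$.
\item[(b)] $\Lambda$ is good for AWGN coding if and only if $p^{\DV}/n\to\infty$.
\item[(c)] $\Lambda$ is good for packing if and only if $\liminf p^{2R}/n\ge1/(2\pi e)$.
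\item[(d)] $\Lambda$ is good for coding in semi norm-ergodic noise if and only if $\liminf p^{2R}/n\ge2/(\pi e)$.
\item[(e)] $\Lambda^*$ is good for packing if and only if $Q\to0$. The same condition is necessary and sufficient for $\Lambda$ to be good for secrecy.
\end{enumerate}
In particular, if $p\sim n^\lambda$, all these properties hold together if and only if
\begin{equation}\label{eq:lambda}
\lambda\ge\frac1{2R}\quad\text{and}\quad\lambda>\frac{\DC+2}{2(\DV-1)} .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:cover}
Let $3\le\DV<\DC$, let $\cG$ be good, and suppose that $\log p=o(n)$.
\begin{enumerate}
\item[(a)] There is an absolute constant $C_0$ such that, if $p\ge\sqrt n$, then w.h.p.
\[
\rcov(\Lambda)/\reff(\Lambda)\le1+C_0\,\DC^{-1/4}\sqrt{\log\DC}.
\]
\item[(b)] Suppose that $p$ satisfies the conditions in Theorem~\ref{thm:main}(d) and (e). One can add $o(n)$ nodes and edges to $\cG$ to obtain a Tanner graph $\widetilde\cG$, with variable degrees at most $2\DV+1$ and check degrees at most $2\DC$, for which the following holds. A lattice $\widetilde\Lambda$ from the $(\widetilde\cG,p)$ LDA ensemble is simultaneously good for covering, MSE quantization, packing, coding in semi norm-ergodic noise and secrecy, and its dual is good for packing.
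\end{enumerate}
\end{theorem}

\section{Some Preliminary Lemmas}\label{sec:prelim}

Throughout this section $p\to\infty$. The entries of $H$ are independent and uniform, so
\begin{equation}\label{eq:prob}
\Pr[Hx\equiv0]=p^{-|N(\Supp x)|}.
\end{equation}
Likewise, for $u\in\Fp^m$, the vector $H^Tu$ is uniform among the vectors that vanish outside $N(\Supp u)$. The two lemmas below are proved in Appendix~B.

\begin{lemma}\label{lem:primal}
Fix $\xi,\alpha>0$. For $z\in\R^n$ and $x\in\Z^n$, let $w(x)=p^{-|N(\Supp x)|}e^{-\pi\|x-z\|^2/(\xi L)^2}$. Uniformly in $z$,
\begin{enumerate}
\item[(i)] the sum of $w(x)$ over $|\Supp x|\le n/2$ is at most $e^{o(n)}$;
\item[(ii)] the sum of $w(x)$ over $|\Supp x|\ge\alpha n$ is at most $\xi^ne^{o(n)}$;
\item[(iii)] the sum of $p^{-|N(\Supp x)|}$ over all $x\in z+\xi r\cB$ with $|\Supp x|\ge\alpha n$ is at most $\xi^ne^{o(n)}$.
\end{enumerate}
\end{lemma}

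For the dual estimates we allow a few columns to be deleted. Let $J$ be a set of variable nodes, no two with a common neighbour, such that
\[
|J|\log L\le\gamma n\quad\text{for a constant }0\le\gamma\le1/4 .
\]
If $J\neq\emptyset$, we assume that $\DC\ge6$. Let $H_0$ be $H$ with the columns in $J$ deleted, let $n_0=n-|J|=n-o(n)$, and let $\Gamma=\{x\in\Z^{n_0}:H_0x\equiv0\}$. \emph{A nonempty $J$ is used only for Theorem~\ref{thm:cover}(a). In all other applications $J=\emptyset$, $\gamma=0$ and $\Gamma=\Lambda$.}

For $u\in\Fp^m$, put
\[
\cD_u=p^{-1}H_0^Tu+\Z^{n_0},\qquad \Theta_u(s)=\sum_{y\in\cD_u}e^{-\pi s^2\|y\|^2}.
\]
The union of the cosets $\cD_u$ is $\Gamma^*$, and $\sum_u\Theta_u(s)=p^{m-\rank H_0}\,\Theta_\Gamma(s)$.

\begin{lemma}\label{lem:dual}
Fix $\xi>0$.
\begin{enumerate}
\item[(i)] $\E\sum_{|\Supp u|\le\delta n}\Theta_u(\xi L)\le e^{o(n)}$.
\item[(ii)] Uniformly in $0\le b\le m$,
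\[
\E\sum_{\delta n<|\Supp u|\le m-b}\Theta_u(\xi L)\le\xi^{-n}\,p^{-\min(b,\delta n)/24}\,e^{\gamma n+o(n)} .
\]
\item[(iii)] There is a sequence $\eps_n\to0$ such that $\log\E\,\Theta_\Gamma(tL)\le\eps_n\,n\,t^{-5/2}$ for all $2\le t\le p^R$.
\item[(iv)] If $J\ne\emptyset$ and $p\ge\sqrt n$, then $H_0$ has full rank w.h.p.
\end{enumerate}
\end{lemma}

With $J=\emptyset$, $\xi=1$ and $b=0$, parts (i) and (ii) give $p^{m-\rank H}\Theta_\Lambda(L)\le e^{o(n)}$ w.h.p. Both factors are at least $1$. Hence, w.h.p.,
\begin{equation}\label{eq:basic}
\Theta_\Lambda(L)\le e^{o(n)},\qquad\vol(\Lambda)^{1/n}\sim L,\qquad\reff(\Lambda)\sim r,\qquad\reff(\Lambda^*)\sim r^* .
\end{equation}

\section{Goodness for Channel Coding}\label{sec:coding}

\begin{proposition}\label{prop:ball}
If $p^{\DV}/n\to\infty$, then for every $\eps>0$,
\[
\sup_{z\in\R^n}\Pr\big[\,\Lambda\setminus p\Z^n\text{ meets }z+(1-\eps)r\cB\,\big]\to0 .
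\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:primal}(iii), the expected number of lattice points in the ball with $|\Supp x|\ge\delta n$ tends to $0$. It remains to show that w.h.p.\ no nonzero codeword has weight at most $\delta n$.

A codeword of minimal support has a connected support $S$. Put $t=|S|$. Counting vectors up to scalars, \eqref{eq:prob} shows that a given $S$ is the support of a codeword with probability at most $p^{t-1-|N(S)|}$. By (G1) and $\DV\ge3$, the integer $|N(S)|-t+1$ is at least $\DV$ for $t=1,2$, and at least $\DV+t/4$ for $3\le t\le\delta n$. The union bound gives
\[
np^{-\DV}\Big(C+C^2+\sum_{t\ge3}(Cp^{-1/4})^t\Big)\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (d)]
The condition in (d) says that $\liminf p/r\ge2$. It implies $p\ge c\sqrt n$, and hence the condition in (b).

For admissible noise there is $\eps'>0$ such that $\|z\|\le(1-\eps')r$ w.h.p. An error requires a nonzero $x\in\Lambda$ with $\|x-z\|\le\|z\|$. Proposition~\ref{prop:ball} excludes $x\notin p\Z^n$. Points of $p\Z^n$ are excluded as soon as $\|z\|_\infty<p/2$. In (d), this follows from $\|z\|\le(1-\eps')r$. In (b), it fails with probability at most $2ne^{-p^2/(8\sigma^2)}\le2ne^{-p^{2R}}\to0$.

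Conversely, suppose that $p^{\DV}\le Cn$ along a subsequence. The columns of $H$ vanish independently, each with probability $p^{-\DV}$. So $\Lambda$ contains a unit vector $e_j$ with probability bounded away from $0$. Gaussian noise of variance $L^2/(4\pi e)$ then causes an error whenever $|z_j|>1/2$, which also has probability bounded away from $0$.

Finally, suppose that $p\le(2-3\eps)r$ along a subsequence. The noise $z=\pm(1-\eps)re_1$ is admissible, and it is closer to $\pm pe_1$ than to $0$.
\end{proof}

\section{Goodness for Packing}\label{sec:packing}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
The condition says that $\liminf p/r\ge1$, and it implies $p^{\DV}/n\to\infty$. Nonzero points of $p\Z^n$ have norm at least $p$. Proposition~\ref{prop:ball} with $z=0$ handles all other points. Thus $2\rpack\ge(1-o(1))r$ w.h.p., and \eqref{eq:basic} gives packing goodness.

For the converse, note that $2\rpack\le p$ and $\reff\ge c\sqrt n$ always. Packing goodness therefore forces $p\to\infty$. Then \eqref{eq:basic} applies and gives $\liminf p/r\ge1$.
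\end{proof}

\section{Goodness for MSE Quantization}\label{sec:quant}

We use the following deterministic concentration inequality, proved in Appendix~C.

\begin{lemma}\label{lem:conc}
Let $\Gamma\supset p\Z^{n_0}$ be a lattice in $\R^{n_0}$, and let $f$ be a $1$-Lipschitz function on $\R^{n_0}/\Gamma$ with mean $\bar f$. If $0<s\le p$ and $\mu(A)\ge e^{-D}$, then
\[
\Big|\frac1{\mu(A)}\int_Af\,d\mu-\bar f\Big|\le s\sqrt{D/\pi}+\tau(s),\qquad
\tau(s):=\sum_{j\ge0:\ 2^js\le p}2^{j+1}s\sqrt{\frac{\log\Theta_\Gamma(2^js)}{\pi}} .
\]
\end{lemma}

Now let $\Gamma$ be as in Section~\ref{sec:prelim}. Write $d(x)=d(x,\Gamma)$ and $\bar d=\int d\,d\mu$. Averaging $d(x)\le d(x')+d(x-x')$ over $x'$ gives the familiar bound (cf.~\cite{GMR})
\begin{equation}\label{eq:twice}
\rcov(\Gamma)\le2\bar d .
\end{equation}

\begin{proposition}\label{prop:dist}
Let $p\to\infty$ and fix $\eps>0$. Then w.h.p.
\[
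\bar d\le(1+5\sqrt\gamma+\eps)\,r\qquad\text{and}\qquad\mu\{d>\bar d+\eps r\}\le e^{-\eps^2n/22}.
\]
\end{proposition}

\begin{proof}
By Jensen's inequality and Lemma~\ref{lem:dual}(iii),
\[
\E\,\tau(2L)\le CL\sqrt{\eps_nn}\sum_{j\ge0}2^{-j/4}=o(r).
\]
So $\tau(2L)=o(r)$ w.h.p. Apply Lemma~\ref{lem:conc} with $f=d$ and $s=2L$, and note that $2L\sqrt{D/\pi}=r\sqrt{8eD/n}$. Since $8e<22$, the choice $A=\{d>\bar d+\eps r\}$ gives the second claim. For the first claim it suffices to show that $A=\{d\le r\}$ has $\mu(A)\ge e^{-\gamma n-o(n)}$ w.h.p.

Apply the Cauchy--Schwarz inequality to the function $x\mapsto|\Gamma\cap(x+r\cB)|$, whose support is $A$. The set $r\cB\cap(v+r\cB)$ lies in a ball of radius $(r^2-\|v\|^2/4)^{1/2}$, so
\[
\frac1{\mu(A)}\le\frac{\vol(\Gamma)}{\vol(r\cB)}\sum_{v\in\Gamma,\ \|v\|\le2r}\Big(1-\frac{\|v\|^2}{4r^2}\Big)^{n_0/2}.
\]
Here $\vol(\Gamma)\le L^n$ and $\vol(r\cB)=L^{n_0}e^{o(n)}$. The first factor is therefore at most $e^{\gamma n+o(n)}$.

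For $0\le y\le4$ we have $1-y/4\le\min\{e^{-y/4},\frac e2e^{-y/2}\}$. Each term of the sum is thus at most
\[
e^{|J|}\min\Big\{e^{-\pi\|v\|^2/(\xi_1L)^2},\ (e/2)^{n/2}e^{-\pi\|v\|^2/(\xi_2L)^2}\Big\},\qquad\xi_1^2=4/e,\quad\xi_2^2=2/e .
\]
Regard $\Gamma$ as a subset of $\Lambda$ by padding with zeros. When $|\Supp v|\le n/2$, use the first bound and Lemma~\ref{lem:primal}(i). Otherwise, use the second bound and Lemma~\ref{lem:primal}(ii). Since $(e/2)^{n/2}\xi_2^n=1$, the sum has expectation at most $e^{o(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $p\to\infty$ and $\Gamma=\Lambda$. Proposition~\ref{prop:dist} and \eqref{eq:twice} give, w.h.p.,
\[
\int d^2\,d\mu\le(1+2\eps)^2r^2+4(1+\eps)^2r^2e^{-\eps^2n/22}.
\]
By \eqref{eq:basic}, $G(\Lambda)\le((1+2\eps)^2+o(1))/(2\pi e)$.

For the converse, let $X$ be uniform on the Voronoi region of $\Lambda$. Let $Y$ be a uniformly chosen coordinate of $X$, and put $\sigma^2=\E Y^2$. The inclusions $p\Z^n\subset\Lambda\subset\Z^n$ give $|Y|\le p/2$ and $\sigma^2\ge1/12$. In terms of differential entropy, $\log\vol(\Lambda)=h(X)\le nh(Y)$. Hence
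\[
\tfrac12\log(2\pi eG)\ge\tfrac12\log(2\pi e\sigma^2)-h(Y)=D\big(Y\,\|\,\mathcal N(0,\sigma^2)\big)\ge-\log\Pr\big[|\mathcal N(0,1)|\le\sqrt3\,p\big].
\]
The right side is bounded away from $0$ along any subsequence on which $p$ is bounded.
\end{proof}

\section{Packing Goodness of the Duals, and Secrecy}\label{sec:dual}

In this section $J=\emptyset$. The next two statements are proved in Appendix~D.

\begin{proposition}\label{prop:dual}
Suppose that $Q\to0$, and fix $\zeta>0$. Then $r^*\to0$, and the following hold.
\begin{enumerate}
\item[(i)] W.h.p., no $\cD_u$ with $0<|\Supp u|\le\delta n$ meets $\zeta r^*\cB$.
\item[(ii)] The probability that some $\cD_u$ with $\delta n<|\Supp u|\le m-b$ meets $\zeta r^*\cB$ is at most $\zeta^np^{-\min(b,\delta n)/24}e^{o(n)}$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:converse}
Suppose that $Q$ is bounded away from $0$ along a subsequence, and fix $\zeta>0$. Along this subsequence, the probability that $\Lambda^*$ has a nonzero vector of norm at most $\zeta r^*$ is bounded away from $0$.
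\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(e)]
Let $Q\to0$, and take $\zeta=1-\eps$ and $b=0$ in Proposition~\ref{prop:dual}. W.h.p., no $\cD_u$ with $u\ne0$ meets $(1-\eps)r^*\cB$. In particular, $H$ has full rank. Nonzero points of $\cD_0=\Z^n$ have norm at least $1>r^*$. So the minimum norm $\lambda_1^*$ of $\Lambda^*$ is at least $(1-\eps)r^*$, and $\Lambda^*$ is good for packing by \eqref{eq:basic}.

For $\xi>1$, a termwise comparison gives
\begin{equation}\label{eq:flat}
\Theta_\Lambda(\xi L)-1\le e^{-\pi(\xi^2-1)(L\lambda_1^*)^2}\,\Theta_\Lambda(L).
\end{equation}
Since $\pi(Lr^*)^2=n/(2e)$, secrecy goodness follows from \eqref{eq:basic}.

Now suppose that $Q\not\to0$. We always have $\reff(\Lambda^*)\ge(1-o(1))r^*$, so Lemma~\ref{lem:converse} with $\zeta=1/2$ rules out packing goodness. A dual vector of norm at most $\zeta r^*$ also gives $\Theta_\Lambda(\xi L)-1\ge e^{-\xi^2\zeta^2n/(2e)}$. As $\zeta$ is arbitrary, $\Lambda$ is not good for secrecy.
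\end{proof}

\section{Goodness for Covering}\label{sec:cover}

Proposition~\ref{prop:dist} leaves an exponentially small part of the torus uncovered. We first show that a bounded number of random changes of the syndrome removes this part. For $0<\eps<1/10$, put
\[
k=\big\lceil50\,\eps^{-2}\log(7/\eps)\big\rceil,\qquad K=24\log(3e/\eps).
\]

\begin{lemma}\label{lem:shift}
Suppose that $p\to\infty$, that $5\sqrt\gamma\le\eps$, and that $H_0$ has full rank w.h.p. Let $T_1,\dots,T_k$ be fixed sets of check nodes with $|T_i|\ge Kn/\log p$. Let $a_i\in\Fp^m$ be uniform among the vectors vanishing outside $T_i$, with $a_1,\dots,a_k,H_0$ independent. Then the following holds w.h.p., uniformly in the choice of the $T_i$. For \emph{all} $y\in\R^{n_0}$ and $a\in\Fp^m$, there are an index $i$ and a point $x\in\Z^{n_0}$ with
\[
H_0x\equiv a+a_i\qquad\text{and}\qquad\|x-y\|\le(1+5\eps)r .
\]
\end{lemma}

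\begin{proof}
Let $\Gamma_i\supset\Gamma$ be the lattice obtained by dropping the checks in $T_i$. Its dual is the union of the $\cD_u$ for which $u$ vanishes on $T_i$. Put $s=\eps L/3$. Lemma~\ref{lem:dual}(i) and (ii), with $b=|T_i|$, give
\[
\E\,\Theta_{\Gamma_i}(s)\le e^{o(n)}+(3/\eps)^ne^{-Kn/24}e^{n/4+o(n)}=e^{o(n)}.
\]
Let $U=\{d>(1+3\eps)r\}$. By Proposition~\ref{prop:dist} and \eqref{eq:twice}, w.h.p.\ $H_0$ has full rank and
\[
\mu(U)\le e^{-\eps^2n/22},\qquad\rcov(\Gamma)\le3r,\qquad\Theta_{\Gamma_i}(s)\le e^{o(n)}\quad(1\le i\le k).
\]
Fix such an $H_0$, and choose integer vectors $v_i$ with $H_0v_i\equiv a_i$. Their classes are independent, and that of $v_i$ is uniform on $\Gamma_i/\Gamma$.

Fix $y$. The law of $y-v_i+Z_s$ modulo $\Gamma$ is invariant under $\Gamma_i$, so its density is at most $\Theta_{\Gamma_i}(s)$. Also $\E\|Z_s\|^2\le(e/9)\eps^2r^2$, so $\|Z_s\|\le\eps r$ with probability at least $1/2$. Consequently, for large $n$,
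\[
\Pr[d(y-v_i)>(1+4\eps)r]\le2\Pr[y-v_i+Z_s\in U]\le2\,\Theta_{\Gamma_i}(s)\,\mu(U)\le e^{-\eps^2n/25}.
\]
The probability that this happens for every $i$ is at most $(7/\eps)^{-2n}$.

The ball $3r\cB$ maps onto the torus, and it has an $\eps r$-net of size at most $(7/\eps)^n$. By the union bound over this net, w.h.p.
\[
\min_i d(y-v_i)\le(1+5\eps)r\quad\text{for all }y .
\]
This is the claim for $a=0$. For general $a$, translate by an integer solution of $H_0x\equiv a$.
\end{proof}

\subsection{The Regular Ensemble}

\begin{proof}[Proof of Theorem~\ref{thm:cover}(a)]
Let $0<\eps<1/10$ and $\gamma=\eps^2/25$, and suppose that $\DC\ge2kK/\gamma$. Choose disjoint sets $J_1,\dots,J_k$ of $\lceil Kn/(\DV\log p)\rceil$ variable nodes each, so that no two nodes of $J=\bigcup_iJ_i$ have a common neighbour. This can be done greedily, since $|J|=o(n)$. We have $|J|\log L\le kKn/\DC+o(n)\le\gamma n$, and $H_0$ has full rank w.h.p.\ by Lemma~\ref{lem:dual}(iv).

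Let $H_J$ consist of the columns in $J$. The vectors $a_i=-H_J\mathbf 1_{J_i}$ satisfy the hypotheses of Lemma~\ref{lem:shift} with $T_i=N(J_i)$. Given a target $(y,y_J)\in\R^n$, round $y_J$ to an integer vector $x_J$ and apply the lemma with $a=-H_Jx_J$. The resulting point $(x,\,x_J+\mathbf 1_{J_i})$ belongs to $\Lambda$. Its distance from the target is at most $(1+5\eps)r+2\sqrt{|J|}=(1+5\eps+o(1))r$. Thus $\rcov/\reff\le1+6\eps$ w.h.p.

Since $2kK/\gamma=O(\eps^{-4}\log^2(1/\eps))$, we may take $\eps$ to be an absolute constant times $\DC^{-1/4}\sqrt{\log\DC}$, provided this is less than $1/10$. In the remaining case, use the bound $\rcov\le(2+o(1))r$ from \eqref{eq:twice} and Proposition~\ref{prop:dist}, and enlarge $C_0$.
\end{proof}

\subsection{Covering Goodness with Bounded Degrees}

The loss in the preceding proof comes from reserving the columns in $J$ for the translations. We avoid it by taking the translations from small auxiliary lattices whose volume per dimension is close to $L$.

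\begin{proof}[Proof of Theorem~\ref{thm:cover}(b)]
Fix $0<\eps<1/10$ and put $\kappa=\eps/(10k)$. Choose $\omega>0$ so small that
\begin{equation}\label{eq:omega}
k\omega\le\min\{\eps^2/100,\ (1-R)/2\},\qquad\omega\log(2/\sqrt\omega)<\kappa/24 .
\end{equation}
Let $n'$ be the largest multiple of $2\DC$ not exceeding $\omega n$. Let $\cG'$ be a good $(2\DV,2\DC)$-regular graph with $n'$ variable nodes and constant $\delta'$. Form $\cG''$ from $\cG'$ by deleting $b=\lceil\kappa n/\log p\rceil=o(n)$ check nodes with pairwise disjoint neighbourhoods.

The graph $\widetilde\cG$ consists of $\cG$ and $k$ disjoint copies of $\cG''$. In addition, each variable node of each copy is joined to one check node of $\cG$, and no check node is used twice. The degrees are as claimed, the dimension is $\tilde n=n+kn'$, and
\[
\widetilde H=\begin{pmatrix}H&B_1&\cdots&B_k\\&H_1''&&\\&&\ddots&\\&&&H_k''\end{pmatrix}.
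\]
We regard $H_i''$ as a submatrix of a matrix $H_i'$ from the $(\cG',p)$ ensemble, and write $\Lambda_i'\subset\Lambda_i''$ for the corresponding lattices. The $(\cG',p)$ ensemble has the same $R$ and $L$ as before. Its nominal radii are $r\sqrt{n'/n}$ and $r^*\sqrt{n'/n}$. Its value of $Q$ is at most $Q^2$, and so tends to $0$.

\emph{Step 1: the dual.} Apply Proposition~\ref{prop:dual} to $H_i'$ with $\zeta=2/\sqrt\omega$, and to those $u$ that vanish on the deleted checks. By \eqref{eq:omega}, $\zeta^{n'}p^{-b/24}e^{o(n)}\to0$. So w.h.p., for every $u_i\neq0$, the coset $p^{-1}(H_i'')^Tu_i+\Z^{n'}$ misses $r^*\cB$.

Consider a vector of $p^{-1}\widetilde H^T(u,u_1,\dots,u_k)+\Z^{\tilde n}$, where $(u,u_1,\dots,u_k)\ne0$. If $u\neq0$, its first block has norm at least $(1-\eps)r^*$, by Section~\ref{sec:dual}. If $u=0$ and $u_i\neq0$, the block belonging to $H_i''$ has norm at least $r^*$. Thus, w.h.p., $\widetilde H$ and its diagonal blocks have full rank, and
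\begin{equation}\label{eq:step1}
\lambda_1^*(\widetilde\Lambda)\ge(1-\eps)r^*,\qquad
\vol(\widetilde\Lambda)=L^{\tilde n}p^{-kb}\ge L^{\tilde n}e^{-\eps n}.
\end{equation}
For fixed $u$, the block belonging to $H_i''$ ranges over a coset of $(\Lambda_i'')^*$. Hence \eqref{eq:poisson} and \eqref{eq:basic} give, w.h.p.,
\begin{equation}\label{eq:step1b}
\Theta_{\widetilde\Lambda}(L)\le\Theta_\Lambda(L)\prod_i\Theta_{\Lambda_i''}(L)\le\Theta_\Lambda(L)\prod_i\Theta_{\Lambda_i'}(L)\le e^{\eps n}.
\end{equation}

\emph{Step 2: covering.} By Proposition~\ref{prop:dist} and \eqref{eq:twice}, w.h.p.\ $\rcov(\Lambda_i')\le\frac12L\sqrt{n'}$ for all $i$, since $2/\sqrt{2\pi e}<1/2$. Condition on the matrices $H_i'$, and let $w_i\in\Lambda_i'$ be a point closest to $(L,\dots,L)$. Then $\|w_i\|\le\frac32L\sqrt{n'}$. At least $3n'/4$ coordinates of $w_i$ lie in $(0,2L)$, and these are nonzero modulo $p$.

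The vectors $a_i=-B_iw_i$ are independent of each other and of $H$. Each is uniform on a set $T_i$ of at least $3n'/4\ge Kn/\log p$ checks. So Lemma~\ref{lem:shift} applies, with $J=\emptyset$.

Given a target $(y,y_1,\dots,y_k)$, choose $x_j\in\Lambda_j'$ within distance $\frac12L\sqrt{n'}$ of $y_j$. Apply the lemma with $a=-\sum_jB_jx_j$ to obtain $i$ and $x$. Then
\[
(x,\ x_1,\dots,x_i+w_i,\dots,x_k)\in\widetilde\Lambda .
\]
The squared distance from this point to the target is at most $(1+5\eps)^2r^2+4kn'L^2$. By \eqref{eq:omega}, w.h.p.
\begin{equation}\label{eq:step2}
\rcov(\widetilde\Lambda)\le(1+6\eps)r .
\end{equation}

\emph{Step 3: points in a ball.} We show that
\begin{equation}\label{eq:step3}
\sup_{\tilde z}\Pr\big[\,\widetilde\Lambda\setminus p\Z^{\tilde n}\text{ meets }\tilde z+(1-\eps)r\cB\,\big]\to0 .
\end{equation}
Write $\tilde z=(z,z')$. Write lattice points as $(x,x')$ with $x'\in\Lambda'':=\prod_i\Lambda_i''$, and let $B=(B_1\ \cdots\ B_k)$. Points with $x'\equiv0$ are handled by Proposition~\ref{prop:ball}. For the others we use two facts, each of which holds w.h.p.

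First, every $x'\in\Lambda''$ with $x'\not\equiv0$ has $|\Supp x'|\ge\delta'n'$. Indeed, each variable node of $\cG'$ lost at most one check. So in $\cG''$, a set of $t\le\delta'n'$ variable nodes has at least $(2\DV-\frac{41}{20})t\ge3.95\,t$ neighbours. The expected number of nonzero codewords of $H_i''$ of weight at most $\delta'n'$ is then at most $\sum_{t\ge1}(np^{-2.95})^t$. This tends to $0$ because $p\ge c\sqrt n$.

Second, every ball of radius $r$ contains at most $e^{\eps n/2}$ points of $\Lambda''$. To see this, use \eqref{eq:poisson} with $s=L/\sqrt\eps$, together with $\vol(\Lambda'')=L^{kn'}p^{-kb}$ and $\Theta_{\Lambda''}(s)\le e^{o(n)}$. The number of points is at most
\[
e^{\pi r^2/s^2}\,\eps^{-kn'/2}\,p^{kb}\,e^{o(n)}\le\exp\Big(n\Big[\frac{\eps}{2e}+\frac{k\omega}2\log\frac1\eps+k\kappa+o(1)\Big]\Big)\le e^{\eps n/2}.
\]

Condition on matrices $H_i''$ with these two properties, and fix $x'\not\equiv0$ in $\Lambda''$. Over the choice of $H$ and $B$,
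\[
\Pr[Hx+Bx'\equiv0]\le\min\{p^{-|N(\Supp x)|},\ p^{-\delta'n'}\}.
\]
Put $\alpha=\delta'\omega/3$. By Lemma~\ref{lem:primal}(iii), the points $x\in z+(1-\eps)r\cB$ with $|\Supp x|\ge\alpha n$ contribute at most $e^{-\eps n+o(n)}$ to the union bound. The other points fall into at most $2^np^{\alpha n}$ classes modulo $p$. They contribute at most $2^np^{\alpha n-\delta'n'}$, which is smaller still. Summing over the at most $e^{\eps n/2}$ choices of $x'\in z'+r\cB$ proves \eqref{eq:step3}.

\emph{Step 4: conclusion.} Let $\eps=\eps(n)$ tend to $0$ so slowly that \eqref{eq:step1}--\eqref{eq:step2} still hold w.h.p.\ and \eqref{eq:step3} remains true. Then $\tilde n\sim n$ and $\vol(\widetilde\Lambda)^{1/\tilde n}\sim L$. Covering goodness follows from \eqref{eq:step2}. So does quantization goodness, since $G\le\rcov^2/(\tilde n\vol^{2/\tilde n})$. Goodness for coding and packing follows from \eqref{eq:step3}, as in Sections~\ref{sec:coding} and~\ref{sec:packing}. Packing goodness of the dual follows from \eqref{eq:step1}, and secrecy goodness from \eqref{eq:flat}, \eqref{eq:step1} and \eqref{eq:step1b}.
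\end{proof}

\section{Remarks}\label{sec:remarks}

\subsection{Choice of Parameters}
For $(3,6)$-regular graphs, condition \eqref{eq:lambda} reads $\lambda>2$. For $(\DV,2\DV)$-regular graphs it reads $\lambda>(\DV+1)/(\DV-1)$, so every $\lambda>1$ is admissible with suitable constant degrees. At this rate, the theorem of~\cite{VK} needs $\lambda>4$.

Applications that use only some of the properties allow smaller fields. A lattice that is good for both quantization and AWGN coding needs only $p/n^{1/\DV}\to\infty$. A lattice used only for quantization can have $p$ growing arbitrarily slowly.

\subsection{Some Future Directions}
We have not proved that the exactly regular ensemble with fixed degrees is good for covering. Theorem~\ref{thm:cover} reaches the ratio $1$ only by modifying the graph at $o(n)$ nodes, or in the limit of large check degree.

The case $\DV=2$ is not treated. Our necessary conditions concern coefficients that are uniform on $\Fp$. The obstruction in Theorem~\ref{thm:main}(b) is a zero column, so that threshold may be lower when the coefficients are required to be nonzero. Finally, all the coding results assume closest lattice-point decoding, and the analysis of belief propagation remains open.

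\section*{Appendix A: Proof of Lemma~\ref{lem:graphs}}

For (G1) and (G3) we may work in the configuration model, which is simple with probability bounded away from $0$. The expected number of $4$-cycles is bounded, and this gives (G3).

Let $|S|=t\le\delta n$, with $\delta$ small, and expose the $\DV t$ edges leaving $S$ one at a time. Each edge ends at a previously visited check with conditional probability at most $Ct/n$. If (G1) fails for $S$, more than $21t/20$ edges do so. The union bound gives
\[
\sum_{1\le t\le\delta n}(en/t)^t\,2^{\DV t}(Ct/n)^{21t/20}\le\sum_{1\le t\le\delta n}\big(C'(t/n)^{1/20}\big)^t=o(1)
\]
when $\delta$ is small enough. Sets of check nodes are treated in the same way.

Brito, Dumitriu and Harris~\cite{BDH} proved that the second largest adjacency eigenvalue $\lambda_2$ of a uniformly random simple biregular graph is w.h.p.\ at most $\sqrt{\DV-1}+\sqrt{\DC-1}+o(1)$. Hence $\eta=\lambda_2^2/(\DV\DC)$ satisfies
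\[
1-\eta\ge\Big(\sqrt{(1-1/\DV)(1-1/\DC)}-\frac1{\sqrt{\DV\DC}}\Big)^2-o(1)\ge\frac{(\sqrt6-1)^2}{12}-o(1)>\frac16 .
\]
We conclude by Tanner's argument~\cite{Tanner}. Let $A$ be the biadjacency matrix and let $a=|S|/n>0$. Then
\[
\frac{(\DV|S|)^2}{|N(S)|}\le\|A\mathbf 1_S\|^2\le\DV\DC|S|\,\big(a+\eta(1-a)\big).
\]
Therefore $|N(S)|/m\ge a/(1-(1-\eta)(1-a))\ge a+a(1-a)/6$. This is the first inequality in (G2), and the second follows by symmetry.\qed

\section*{Appendix B}

\subsection*{Proof of Lemma~\ref{lem:primal}}
Put $s=\xi L$. By \eqref{eq:poisson}, the sum of $e^{-\pi(a-z_j)^2/s^2}$ is at most $s\vartheta(s)$ over $a\in\Z$, and at most $\vartheta(p/s)$ over $a\in p\Z$. Both $\vartheta(s)$ and $\vartheta(p/s)$ tend to $1$. So the vectors with support $S$ contribute at most
\[
e^{o(n)}\,\xi^{|S|}\,p^{-(|N(S)|-(1-R)|S|)} .
\]
We now use (G2). If $|S|\le n/2$, the quantity in parentheses is at least $c|S|$, and the total is at most $e^{o(n)}(1+\xi p^{-c})^n$. If $|S|\ge\alpha n$, it is at least $c(n-|S|)$, and the total is at most $e^{o(n)}(\xi+p^{-c})^n$. This proves (i) and (ii).

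On $z+\xi r\cB$ we have $1\le e^{n/2}e^{-\pi e\|x-z\|^2/(\xi L)^2}$. Thus (iii) follows from (ii), with $\xi/\sqrt e$ in place of $\xi$.\qed

\subsection*{Proof of Lemma~\ref{lem:dual}}
Write $N_0(T)=N(T)\setminus J$. For uniform $a\in\Fp$, the mean of $\sum_{y\in a/p+\Z}e^{-\pi s^2y^2}$ is $\vartheta(s/p)/p=\vartheta(p/s)/s$. If $\Supp u=T$, it follows that
\begin{equation}\label{eq:Etheta}
\E\,\Theta_u(s)\le\vartheta(s)^n\big(\vartheta(p/s)/s\big)^{|N_0(T)|}.
\end{equation}
At most $p^{|T|}$ vectors $u$ have support $T$. We therefore consider
\[
\Sigma'(s)=\sum_{|T|\le\delta n}p^{|T|}s^{-|N_0(T)|},\qquad
\Sigma_b(s)=\sum_{\delta n<|T|\le m-b}p^{|T|}s^{-|N_0(T)|}.
\]

Put $\ell=\DC-21/20$ if $J=\emptyset$, and $\ell=\DC-41/20$ otherwise. In both cases $\ell>5/2$ and $(1-R)\ell>1$, so $pL^{-\ell}\to0$. Each check has at most one neighbour in $J$. Hence (G1) gives $|N_0(T)|\ge\ell|T|$ for $|T|\le\delta n$, and
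\begin{equation}\label{eq:small}
\Sigma'(s)\le(1+ps^{-\ell})^m\qquad(s\ge1).
\end{equation}

Next let $\delta n<|T|\le m-b$ and $j=m-|T|$. By (G2), $n-|N(T)|\le j/(1-R)$ and
\[
(1-R)|N(T)|-|T|\ge\frac{\min(j,\delta n)}{12}\ge\frac{\min(b,\delta n)+\delta j}{24}.
\]
For fixed $\xi$, summing over $T$ gives
\begin{equation}\label{eq:large}
\Sigma_b(\xi L)\le(\xi L)^{|J|}\,\xi^{-n}\,p^{-\min(b,\delta n)/24}\,(1+Cp^{-\delta/24})^m
\le\xi^{-n}\,p^{-\min(b,\delta n)/24}\,e^{\gamma n+o(n)} .
\end{equation}
At $s=\xi L$, the theta factors in \eqref{eq:Etheta} amount to $e^{o(n)}$. So \eqref{eq:small} and \eqref{eq:large} prove (i) and (ii).

For (iii), let $s=tL$ with $2\le t\le p^R$. Then $\vartheta(p/s)<1.1$, so
\[
\E\,\Theta_\Gamma(s)\le\vartheta(s)^n\big(\Sigma'(s/1.1)+\Sigma_0(s/1.1)\big).
\]
Every term of $\Sigma_0$ has $|N_0(T)|\ge3$ for large $n$. By \eqref{eq:large},
\[
\Sigma_0(s/1.1)\le(2/t)^3\,\Sigma_0(2L/1.1)\le(2/t)^3\,(0.55)^ne^{n/4+o(n)}=o(1)\,t^{-3}.
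\]
Therefore
\[
\log\E\,\Theta_\Gamma(tL)\le3ne^{-\pi t^2L^2}+mp\,(1.1/(tL))^{\ell}+o(1)\,t^{-3}.
\]
This is $o(n)\,t^{-5/2}$, uniformly in $t$.

For (iv), the expected number of $u\ne0$ with $H_0^Tu=0$ is at most
\[
\Sigma'(p)-1+\Sigma_0(p)\le(1+p^{1-\ell})^m-1+\Sigma_0(2L).
\]
This tends to $0$ by \eqref{eq:large}, since $\ell\ge3.95$ and $p\ge\sqrt n$.\qed

\section*{Appendix C: Proof of Lemma~\ref{lem:conc}}

We use the Gaussian concentration inequality~\cite[Theorem~5.5]{BLM}. It states that a $\rho$-Lipschitz function $F$ of a standard Gaussian vector satisfies $\E e^{\beta(F-\E F)}\le e^{\beta^2\rho^2/2}$.

Let $M(t)=\sup_x\E f(x+Z_t)$. Since $\mu$ is translation invariant,
\[
\int e^{\beta f}d\mu=\int\E\,e^{\beta f(x+Z_t)}\,d\mu(x)\le e^{\beta M(t)+\beta^2t^2/(4\pi)}\qquad(\beta>0).
\]
Let $\nu$ be a probability measure with density at most $e^D$ with respect to $\mu$. Jensen's inequality gives $\beta\int f\,d\nu\le D+\log\int e^{\beta f}d\mu$. Optimizing over $\beta$,
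\begin{equation}\label{eq:chain}
\int f\,d\nu\le M(t)+t\sqrt{D/\pi}.
\end{equation}

Let $\Phi$ be the standard normal distribution function. Because $p\Z^{n_0}\subset\Gamma$, the measure $\mu$ is the image of a standard Gaussian vector $g$ under the map $g\mapsto(p\,\Phi(g_j))_j$. This map is $p/\sqrt{2\pi}$-Lipschitz. The same argument therefore also gives
\begin{equation}\label{eq:top}
\int f\,d\nu\le\bar f+p\sqrt{D/\pi}.
\end{equation}

Now take $\nu$ to be the law of $x+Z_t$, whose density is at most $\Theta_\Gamma(t)$. Using \eqref{eq:chain} at scale $2t$, we get
\[
M(t)\le M(2t)+2t\sqrt{\log\Theta_\Gamma(t)/\pi}.
\]
If $p/2<t\le p$, then \eqref{eq:top} gives the same bound with $\bar f$ in place of $M(2t)$. Iterating over $t=s,2s,4s,\dots$ yields $M(s)\le\bar f+\tau(s)$.

Finally, apply \eqref{eq:chain} with $t=s$ and with $\nu$ uniform on $A$. This is one half of the lemma. The other half follows on replacing $f$ by $-f$.\qed

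\section*{Appendix D}

\subsection*{Proof of Proposition~\ref{prop:dual}}
Let $p_0=n^{(\DC+2)/(2\DV-2)}$, so that $p\ge p_0$ for large $n$. Define $\beta$ by $\sqrt n/p_0^{1-R}=n^{-\beta}$. Then
\[
\beta=\frac{\DV}{\DC(\DV-1)}+\frac1{2(\DV-1)}\in\Big(0,\frac58\Big],\qquad p_0\,n^{-\beta\DC}=\frac1n .
\]
In particular, $r^*\le n^{-\beta}\to0$.

For (i), put $q=\zeta r^*$. Suppose that $\cD_u$ meets $q\cB$, and let $T$ be a connected component of $\Supp u$. Different components have disjoint neighbourhoods. So if $u_T$ is the restriction of $u$ to $T$, every coordinate of $p^{-1}H^Tu_T$ is within $q$ of an integer. Since $pq\ge1$, this has probability at most $(3q)^{|N(T)|}$ for a fixed $u_T$. It thus suffices to show that
\[
\sum_{T\text{ connected},\ 1\le|T|\le\delta n}p^{|T|}(3q)^{|N(T)|}\to0 .
\]

The sets of size one contribute $mp(3q)^{\DC}=O(Q)$. For $t=|T|\ge2$, write $|N(T)|=\DC t-g$, where $g\le21t/20$ by (G1). The term belonging to $T$ is nonincreasing in $p$, because $(1-R)|N(T)|\ge t$. Replacing $p$ by $p_0$ bounds it by $C^tn^{-t+5g/8}$. There are three cases.
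\begin{itemize}
\item If $t=2$ and $g=1$, there are $O(n)$ sets. They contribute $O(n^{-3/8})$.
\item If $t=2$ and $g=2$, there are at most $\sqrt n$ sets by (G3). They contribute $O(n^{-1/4})$.
\item The sets with $t\ge3$ contribute at most $n\sum_{t\ge3}(Cn^{-11/32})^t=O(n^{-1/32})$.
\end{itemize}
This proves (i).

For (ii), put $\xi=\sqrt e/\zeta$. If $\cD_u$ meets $\zeta r^*\cB$, then $\Theta_u(\xi L)\ge e^{-n/2}$. The claim follows from Markov's inequality and Lemma~\ref{lem:dual}(ii).\qed

\subsection*{Proof of Lemma~\ref{lem:converse}}
If $\zeta r^*\ge1$, the vector $e_1\in\Lambda^*$ suffices. Otherwise, write $\Delta=\DC\ge4$ and $M=\lfloor\zeta pr^*/\sqrt\Delta\rfloor$. Then $M\to\infty$ and $M\le p/2$. We count the lines through the origin in $\Fp^\Delta$ that meet the box $\{1,\dots,M\}^\Delta$.

For $t\in\Fp\setminus\{0\}$, let $\nu(t)$ be the number of pairs $(a,a')\in\{1,\dots,M\}^2$ with $a'\equiv ta$. This congruence defines a planar lattice of determinant $p$. If $v_t$ is a shortest nonzero vector of that lattice, then
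\[
\nu(t)\le C\big(M/\|v_t\|+M^2/p\big).
\]
Moreover, $\nu(t)=0$ unless $\|v_t\|\le\sqrt2M<p$, and in that case $v_t$ determines $t$. The number of ordered pairs of points of the box that lie on a common line through the origin is therefore
\[
\sum_t\nu(t)^\Delta\le CM^\Delta\sum_{v\in\Z^2\setminus\{0\}}\|v\|^{-\Delta}+CM^{2\Delta}p^{1-\Delta}\le C'\big(M^\Delta+M^{2\Delta}p^{1-\Delta}\big).
\]
By the Cauchy--Schwarz inequality, at least $c\min\{M^\Delta,p^{\Delta-1}\}$ lines meet the box.

A row of $H$, restricted to the neighbours of its check node, is uniform on $\Fp^\Delta$. With probability at least $c\min\{M^\Delta p^{1-\Delta},1\}$, it is a nonzero multiple of a point $a$ of the box. In that case $a/p$, padded with zeros, is a nonzero vector of $\Lambda^*$ of norm at most $\zeta r^*$. The $m$ rows are independent, and $mM^\Delta p^{1-\Delta}\ge cQ$. So some row has this property with probability at least $1-e^{-c\min\{Q,n\}}$.\qed

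\end{document}
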